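\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Optimal CLT rates for Markov shifts with polynomial memory}
\author{Claude}
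\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-uniform Berry--Esseen theorem for
$S_n=\sum_{j=1}^nf_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$, where $(X_j)$ is an
inhomogeneous Markov chain. The error is a Lyapunov ratio, computed along an
arbitrary partition into blocks, divided by $1+|x|^p$, $p\geq3$. The chain is
either $\rho$-mixing, and then $p$ moments suffice, or polynomially
$\alpha$-mixing. The functions $f_j$ may be unbounded and two sided, and they only
have to be approximable in $L^p$ by functions of $X_{j-r},\dots,X_{j+r}$ with error
$O(r^{-\beta})$ for some $\beta>1+\frac1{2p}$. No growth rate is imposed on
$\sigma_n^2=\Var(S_n)$. This improves Hafouta's Berry--Esseen theorem for Markov
shifts: for functions with uniformly bounded norms the rate $\sigma_n^{-(1-u)}$
becomes the optimal $\sigma_n^{-1}$, the weight gains one power of $x$, and the
exponential hypotheses become polynomial.

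We also show that the threshold $1+\frac1{2p}$ cannot be lowered, even for iid
$X_j$, and that the Markov property cannot be dropped. For general non-stationary
sequences of random signs, no positive $\alpha$-mixing rate, however fast,
guarantees the CLT rate $n^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $S_n=Y_1+\dots+Y_n$ be a sum of centered square integrable random variables,
let $\sigma_n=\|S_n\|_2$ and let $F_n$ be the distribution function of
$S_n/\sigma_n$. The central limit theorem (CLT) is the statement that $F_n$ tends
to the standard normal distribution function $\Phi$. This paper is about the size
of $F_n(x)-\Phi(x)$, and in particular of
$$
\Delta_n=\sup_{x\in\bbR}|F_n(x)-\Phi(x)|.
$$

\subsection{Rates for independent summands}
When the $Y_j$ are independent, Berry \cite{Berry} and Esseen \cite{Esseen} bounded
$\Delta_n$ by a multiple of the Lyapunov ratio $\sigma_n^{-3}\sum_{j\le n}\E|Y_j|^3$.
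Nagaev \cite{Nag65} and Bikelis \cite{Bik} showed that at the point $x$ this bound
can be divided by $1+|x|^3$. When the sum of the third moments is $O(\sigma_n^2)$ one
gets the rate $\sigma_n^{-1}$, which is attained by the simple random walk.

\subsection{Weakly dependent stationary summands}
For functions $f(X_j)$ of a stationary Markov chain, $\Delta_n=O(n^{-1/2})$ was
proved by Nagaev \cite{Nag61} for uniformly ergodic chains and by Bolthausen
\cite{Bolt} for polynomially $\alpha$-mixing Harris chains. For $\rho$-mixing chains
three moments are enough, see \cite{HP,FHL}. Without the Markov property, Rio
\cite{Rio} obtained the same rate for bounded $\phi$-mixing sequences, while
Tikhomirov's bound \cite{Tik} for exponentially $\alpha$-mixing sequences carries a
logarithmic factor. Functions of the whole path of an iid sequence were treated by
Jirak \cite{J16}. Very recently he obtained in \cite{J26} the bound
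$Cn^{-1/2}(1+|x|^p)^{-1}$, $p>3$, for such stationary processes, under a sharp
condition on the effect of resampling individual coordinates.

\subsection{Nonstationary summands}
Without stationarity $\sigma_n$ can diverge arbitrarily slowly. Dolgopyat and Hafouta
obtained the rate $\sigma_n^{-1}$ for bounded functions $f_j(X_j,X_{j+1})$ of
uniformly elliptic chains \cite{DH1}, and for H\"older observables of sequences of
expanding maps \cite{DH2}. See \cite{HW} for $\phi$-mixing chains. For non-stationary
sequences that need not be Markovian, Wasserstein bounds are given in \cite{DMR2,HL},
and \cite{WH} gives $\Delta_n=O(n^{-1/2+\epsilon})$ under fast polynomial
$\phi$-mixing and linear growth of the variance.

The work closest to this paper is Hafouta's \cite{Haf}, where
$Y_j=f_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$ for an inhomogeneous chain $(X_j)$. Its main
result on rates, \cite[Theorem 2.21]{Haf}, assumes exponential mixing, exponential
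approximation of $f_j$ by local functions, and a moment condition of order $p\geq3$
along blocks. It states that
\begin{equation}\label{old}
\sup_x\,(1+|x|^{p-1})|F_n(x)-\Phi(x)|=O(\sigma_n^{-(1-u)}).
\end{equation}
Here $u=0$ if the $f_j$ are bounded and one sided, or if the chain is reverse
$\phi$-mixing and certain conditional moments are bounded almost surely. In the other
cases $u>0$.

We show that for functions with uniformly bounded norms one can always take $u=0$,
with $|x|^p$ in place of $|x|^{p-1}$, and that polynomial rates of mixing and
approximation suffice. We also find the critical approximation exponent. As far as we
know, the result is new even for $Y_j=f_j(X_j)$ bounded in $L^3$ and an inhomogeneous
$\rho$-mixing chain. The proof does not use the spectral method or any result of
\cite{Haf}.

\section{Preliminaries and main results}

\subsection{Mixing and approximation assumptions}
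Let $(X_j)_{j\in\bbZ}$ be a Markov chain with arbitrary measurable state spaces, and
let $\cF_{a,b}=\sigma(X_j:a\le j\le b)$. Write $\|\cdot\|_p$ for the $L^p$ norm. For
$r\geq1$ set
\begin{align*}
\alpha(r)&=\sup_j\,\sup\{|\bbP(A\cap B)-\bbP(A)\bbP(B)|:
 A\in\cF_{-\infty,j},\ B\in\cF_{j+r,\infty}\},\\
\rho(r)&=\sup_j\,\sup\{|\operatorname{corr}(U,V)|:
 U\in L^2(\cF_{-\infty,j}),\ V\in L^2(\cF_{j+r,\infty})\}.
\end{align*}
Fix $3\le p<\infty$ and $p\le q\le\infty$.

\begin{assumption}\label{AssMix}
One of the following holds, with some $A>0$.

(a) $q>p$, and $\alpha(r)^{1/p-1/q}\le Ar^{-\nu}$ for some $\nu>1$ and all $r$.

(b) $q=p$, and $\rho(r)\le A\delta^r$ for some $\delta\in(0,1)$ and all $r$.
\end{assumption}
For Markov chains $\rho$ is submultiplicative, so the bound in (b) holds as soon as
$\rho(r)<1$ for one $r$, see \cite{Brad}.

Let $f_1,\dots,f_n$ be centered real random variables, measurable with respect to
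$\cF_{-\infty,\infty}$. They are allowed to depend on $n$.

\begin{assumption}\label{AssApp}
There are $\beta>1+\frac1{2p}$ and $K>0$ such that for $1\le j\le n$ and $r\geq1$,
\begin{equation}\label{approx}
\|f_j\|_q\le K,\qquad \|f_j-\E[f_j|\cF_{j-r,j+r}]\|_p\le Kr^{-\beta}.
\end{equation}
\end{assumption}

\subsection{A Lyapunov ratio for block decompositions}
Put $S_n=\sum_{j=1}^nf_j$ and $S_B=\sum_{j\in B}f_j$. Assume that
$\sigma_n=\|S_n\|_2>0$ and let $F_n(x)=\bbP(S_n\le x\sigma_n)$. Define
$$
L_n=\sigma_n^{-3}\min_{\cP}\sum_{B\in\cP}(K+\|S_B\|_p)^3,
$$
where $\cP$ ranges over the partitions of $\{1,\dots,n\}$ into intervals. The partition
into points gives $L_n\le 8K^3n\sigma_n^{-3}$. Longer blocks are useful when
$\sigma_n^2=o(n)$, as in \cite{DH1,Haf}.

\subsection{Optimal CLT rates}
\begin{theorem}\label{Main}
Under Assumptions \ref{AssMix} and \ref{AssApp}, for every $x\in\bbR$,
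$$
|F_n(x)-\Phi(x)|\le C\,\frac{L_n+L_n^{p/3}}{1+|x|^p}.
$$
The constant $C$ depends only on $p,q,\beta$ and the constants in Assumption
\ref{AssMix}.
\end{theorem}

\begin{corollary}\label{Opt}
Let Assumptions \ref{AssMix} and \ref{AssApp} hold with constants independent of $n$.
Suppose that $\liminf\sigma_n^2/n>0$ or, more generally, that there are partitions
$\cP_n$ of $\{1,\dots,n\}$ into intervals with
\begin{equation}\label{block}
\sum_{B\in\cP_n}(1+\E|S_B|^p)=O(\sigma_n^2).
\end{equation}
Then:

(i) $\sup_x(1+|x|^p)|F_n(x)-\Phi(x)|=O(\sigma_n^{-1})$;

(ii) $\|F_n-\Phi\|_{L^s(dx)}=O(\sigma_n^{-1})$ for every $s>1/p$;

(iii) for every locally absolutely continuous $h$ for which the last integral is finite,
$$
\Big|\E h(S_n/\sigma_n)-\int h\,d\Phi\Big|\le
\frac C{\sigma_n}\int\frac{|h'(x)|}{1+|x|^p}\,dx .
$$
\end{corollary}
Indeed, \eqref{block} gives $L_n=O(\sigma_n^{-1})$ and $\sigma_n^{-1}=O(1)$, and so (i)
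holds. Parts (ii) and (iii) follow by integration and by Fubini's theorem. The power $p$
in (i) is optimal already for iid summands, since a larger one forces more than $p$
moments.

When the rates are exponential, little is lost if \eqref{block} is dropped altogether.

\begin{corollary}\label{NoBlock}
Let $q>p$ and $\alpha(r)\le A\delta^r$ with $\delta\in(0,1)$, and let \eqref{approx} hold
with $\delta^r$ in place of $r^{-\beta}$. For every $\theta>1/q$ there is
$C=C(p,q,A,\delta,\theta)$ such that if $\sigma_n\geq Kn^\theta$ then
$$
\sup_x\,(1+|x|^p)|F_n(x)-\Phi(x)|\le CKn^{\theta}\sigma_n^{-1}.
$$
\end{corollary}

\begin{remark}
The estimate \eqref{old} is stated in \cite{Haf} under one of four assumptions, together
with \cite[Assumption 2.12]{Haf}. The latter implies \eqref{block}, our $p$ being the
$k_0$ of that paper.

Assumption 2.6 there (bounded one sided functions, $u=0$) and Assumption 2.10 (unbounded
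functions, $u>0$) imply exponential $\alpha$-mixing and a uniform $L^q$ bound with $q>p$.
By H\"older's inequality they also imply exponential approximation in $L^p$. Assumption
2.11 (conditional moments, $u=0$) implies $\rho$-mixing and \eqref{approx} with $q=p$. So
Corollary \ref{Opt} applies in these three cases.

Assumption 2.7 of \cite{Haf} allows $K=O(n^\zeta)$, implies that
$\sigma_n^2\geq cn^{2\zeta+2/q+\epsilon}$, and leads there to
$1-u=\epsilon(1-\epsilon)/2$. Corollary \ref{NoBlock} gives, without \eqref{block}, the
rate $\sigma_n^{-w}$ for all $w<\epsilon/(2\zeta+2/q+\epsilon)$. This is better whenever
$\zeta+1/q\le1$. We note that a bound of Lyapunov type, under the assumptions of that
paper, is mentioned without proof in \cite[Remark 2.13]{Haf}.
\end{remark}

\subsection{Sharpness of the assumptions}
The restriction on $\beta$ cannot be relaxed, except possibly at the endpoint.

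\begin{theorem}\label{Sharp1}
Let $p\geq3$ and $1\le\beta<1+\frac1{2p}$, and let $X_j$ be iid symmetric signs. There are
$\lambda>0$ and a sequence of centered functions $(f_j)_{j\geq1}$, satisfying
\eqref{approx} with $q=\infty$ and a fixed $K$, such that $\sigma_n^2/n\to1$ and
$\limsup n^{1/2-\lambda}\Delta_n>0$.
\end{theorem}

Faster $\alpha$-mixing is no substitute for the Markov property.

\begin{theorem}\label{Sharp2}
Let $(a(r))_{r\geq1}$ be any non-increasing sequence of positive numbers. There is a
sequence $(X_j)_{j\geq1}$ of pairwise independent symmetric signs with $\alpha(r)\le a(r)$
for all $r$, such that the sums $S_n=X_1+\dots+X_n$ satisfy
$\limsup\sqrt n\,\Delta_n=\infty$. For $a(r)=e^{-r}$ one can have
$\Delta_n\geq c\,n^{-1/2}(\ln n)^{1/4}$ for some $c>0$ and infinitely many $n$.
\end{theorem}

\begin{remark}
Thus a logarithmic factor is unavoidable in non-stationary versions of Tikhomirov's
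theorem. The example is not stationary and does not decide the stationary question. We also
leave open the endpoint $\beta=1+\frac1{2p}$, and we do not claim that the exponent in
Assumption \ref{AssMix}(a) is optimal: for the uniform bound in the setting of \cite{Bolt}
a slower mixing rate suffices. Finally, dependence is measured differently in \cite{J26},
and that result is not a special case of ours.
\end{remark}

\subsection{A discussion of the method}
In Section \ref{SecMart} we estimate $\E g(S_n)$ for smooth $g$, using Gordin's martingale
\cite{Gor} and Lindeberg's method. The conditional variances are summed dyadically. This
idea comes from the stationary results of Peligrad and Utev \cite{PU} and of Dedecker,
Merlev\`ede and Rio \cite{DMR}.

In Sections \ref{SecChar} and \ref{SecProof} we cut $S_n$ into a small power of $L_n^{-1}$
pieces. We show that, after smoothing, these can be replaced by independent copies with an
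error which is smaller than $L_n$ by a power. This gain is what pays for the weight
$1+|x|^p$. The independent sum is handled by the classical method of compositions (see
\cite{Sen}). Jirak \cite{J26} also passes from a dyadic estimate in a smooth metric to
distribution functions through long blocks and compositions, but he relies on resampling
iid coordinates. Here its role is taken by Lemma \ref{High}, which is the only step in the
proof of Theorem \ref{Main} that uses the Markov property. That lemma is close in spirit to
the Doeblin--Fortet inequalities used in \cite{HP}.

\section{Examples and applications}
In the following examples Corollary \ref{Opt} gives the rate
$\sigma_n^{-1}(1+|x|^p)^{-1}$ whenever \eqref{block} holds. We use the fact that
\begin{equation}\label{best}
\|f-\E[f|\cG]\|_p\le2\|f-g\|_p\quad\text{for every $\cG$-measurable }g.
\end{equation}

\subsection{Functions of linear processes}
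Let Assumption \ref{AssMix} hold, let $\sup_k\|g_k(X_k)\|_q<\infty$, and let
$|a_{j,k}|\le C(1+|k|)^{-1-\beta}$ with $\beta>1+\frac1{2p}$. For uniformly Lipschitz
functions $G_j$, let $f_j$ be $G_j(\sum_{k\in\bbZ}a_{j,k}g_{j-k}(X_{j-k}))$ minus its mean.
Truncating the series at $|k|\le r$ gives \eqref{approx}.

\subsection{Iterated random functions}
Let $(X_j)$ be $\rho$-mixing, $Y_0=0$ and $Y_j=G_j(Y_{j-1},X_j)$. Let $\Lambda_j$ be the
Lipschitz constant of $G_j(\cdot,X_j)$, and suppose that
$\|\Lambda_j\cdots\Lambda_{k+1}G_k(0,X_k)\|_p\le C\delta^{j-k}$ for $k\le j$, where
$\delta<1$. Starting the recursion from $0$ at time $k$ instead of $k-1$ changes its value at
time $j$ by at most $C\delta^{j-k}$ in $L^p$. So $f_j=Y_j-\E Y_j$ satisfies Assumption
\ref{AssApp} with $q=p$. In particular three moments are enough for the optimal rate.

\subsection{Subshifts of finite type and unbounded observables}
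Let $T$ be a two sided subshift of finite type with a mixing Markov measure. Let $g_j$ be
centered functions such that $|g_j(x)-g_j(y)|\le(C_j(x)+C_j(y))r^{-\beta}$ whenever $x_k=y_k$
for $|k|\le r$. If $g_j$ and $C_j$ are bounded in $L^3$ and $\beta>7/6$, then
$f_j=g_j\circ T^j$ satisfies our assumptions with $p=q=3$.

\section{Martingale approximation and moment estimates}\label{SecMart}
In Sections \ref{SecMart}--\ref{SecProof} we fix $n$, normalize $K=1$, set $f_j=0$ for
$j\notin[1,n]$, and write $S=S_n$, $\sigma=\sigma_n$. The positive constants $C,c$ depend only
on the parameters listed in Theorem \ref{Main}. Intervals are sets of integers $(a,b]$ with
$-\infty\le a\le b\le\infty$. Let $\E_a=\E[\,\cdot\,|\cF_{-\infty,a}]$, where $\E_{-\infty}=\E$
and $\E_\infty$ is the identity. Fix $\kappa\in(0,\frac12]$ with $1+\kappa\le\beta$, and in
case (a) also $1+\kappa\le\nu$. Put $\eta=\kappa/3$.

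\subsection{Mixing inequalities}
In both cases of Assumption \ref{AssMix} we have $\alpha(r)\le Cr^{-3}$. For complex random
variables write $\Cov(U,V)=\E[UV]-\E U\,\E V$. If $|U|,|V|\le1$, $U$ is
$\cF_{-\infty,a}$-measurable and $V$ is $\cF_{a+r,\infty}$-measurable, then
\begin{equation}\label{cov}
|\Cov(U,V)|\le16\alpha(r).
\end{equation}
If $Z$ is $\cF_{a+r,\infty}$-measurable and $1\le u\le w\le\infty$, then by
\cite[Lemma 2.1]{McL},
\begin{equation}\label{McL}
\|\E_aZ-\E Z\|_u\le6\alpha(r)^{1/u-1/w}\|Z\|_w .
\end{equation}
We deduce that for such $Z$,
\begin{equation}\label{mix}
\|\E_aZ-\E Z\|_u\le Cr^{-1-\kappa}\|Z\|_w\quad\text{if }u\in\{p,p/2\},\quad
\frac1w=\frac1u-\frac1p+\frac1q .
\end{equation}
In case (a) this is \eqref{McL}. In case (b) we have $w=u$, and \eqref{mix} follows from the
Riesz--Thorin theorem, because $Z\mapsto\E_aZ-\E Z$ has norm at most $\rho(r)$ on $L^2$ and at
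most $2$ on $L^1$ and $L^\infty$.

\begin{lemma}\label{Basic}
Let $I=(a,b]$ and $m\geq0$.

(i) If $\cG\supset\cF_{a+1-m,b+m}$ then
$\|S_I-\E[S_I|\cG]\|_p\le C(1+m)^{1-\beta}\le C(1+m)^{-\kappa}$.

(ii) $\|\E_{a-m}S_I\|_p\le C(1+m)^{-\kappa}$.
\end{lemma}
\begin{proof}
For $j\in I$ let $r_j=m+\min(j-a-1,b-j)$. By \eqref{approx} and \eqref{best},
$\|f_j-\E[f_j|\cG]\|_p\le C(1+r_j)^{-\beta}$. Each finite value of $r_j$ occurs at most twice,
and (i) follows. If $j=c+r$ with $r\geq1$, we replace $f_j$ by
$\E[f_j|\cF_{j-\lfloor r/2\rfloor,\infty}]$ and use \eqref{mix} with $u=p$ to get
$\|\E_cf_j\|_p\le Cr^{-1-\kappa}$. Summing over $j$ gives (ii).
\end{proof}

\subsection{A martingale coboundary representation}
Set $h_a=\E_aS-S_{(-\infty,a]}$. Then $h_{\pm\infty}=0$, and $\|h_a\|_p\le C$ by Lemma
\ref{Basic}. For $I=(a,b]$ define
$$
M_I=\E_bS-\E_aS=S_I+h_b-h_a,\qquad v(I)=\E M_I^2,\qquad W_I=\E_a[M_I^2]-v(I).
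$$
By orthogonality $v$ is additive, and $v(\bbZ)=\sigma^2$. Moreover
\begin{equation}\label{v}
\big|v(I)^{1/2}-\|S_I\|_2\big|\le C,\qquad v(I)\le C|I|.
\end{equation}
If $I'=(a',b']\subset I$ then $M_{I'}=(\E_{b'}-\E_{a'})M_I$, and so
\begin{equation}\label{sub}
\|S_{I'}\|_p\le2\|M_I\|_p+C.
\end{equation}
The length of $I$ does not appear in the next estimate. This is why no growth condition on the
variance will be needed.

\begin{lemma}\label{CondVar}
For every interval $I$ we have $\|W_I\|_{p/2}\le C(1+\|M_I\|_p)^{1-\eta}$.
\end{lemma}
\begin{proof}
Let $I=(a,b]$. We may assume that $a$ is finite, since otherwise $W_I=0$. Put $s=1+\|M_I\|_p$,
$m=\lceil s^{1/3}\rceil$ and $[Z]=\|\E_aZ-\E Z\|_{p/2}$. Note that $[Z]\le2\|\E_cZ\|_{p/2}$ for
$a\le c\le\infty$. It is enough to show that $[M_I^2]\le C(m^2+sm^{-\kappa})$. Write
$$
M_I=P+T+h_b,\qquad P=S_{I\cap(a,a+m]}-h_a,\qquad T=S_{I\cap(a+m,\infty)}.
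$$
Then $\|P\|_p\le Cm$ and $\|T\|_p\le Cs$. In particular $[(P+h_b)^2]\le Cm^2$, and it remains to
consider $PT$, $h_bT$ and $T^2$.

First take $c=a+2m$. Since $P=S_{(-\infty,\min(b,a+m)]}-\E_aS$, Lemma \ref{Basic}(i) gives
$\|P-\E_cP\|_p\le Cm^{-\kappa}$. At most $m$ terms of $T$ have index $\le c$, so
$\|\E_cT\|_p\le Cm$ by Lemma \ref{Basic}(ii). From
$$
\E_c[PT]=\E_c[(P-\E_cP)T]+\E_cP\cdot\E_cT
$$
we get $[PT]\le C(sm^{-\kappa}+m^2)$.

Next, $h_bT=0$ unless $a+m<b<\infty$. In that case take $c=b-m$. Then
$\E_ch_b=\E_cS_{(b,\infty)}$, so Lemma \ref{Basic} gives $\|\E_ch_b\|_p\le Cm^{-\kappa}$ and
$\|T-\E_cT\|_p\le Cm$. From
$$
\E_c[h_bT]=\E_c[h_b(T-\E_cT)]+\E_ch_b\cdot\E_cT
$$
we get $[h_bT]\le C(m+sm^{-\kappa})$.

Finally, for $j\in I$ with $j>a+m$ let $c_j=a+\lceil(j-a)/2\rceil$ and
$g_j=\E[f_j|\cF_{c_j,\infty}]$. Then $\sum_j\|f_j-g_j\|_p\le Cm^{-\kappa}$. Hence, up to an error
$Csm^{-\kappa}$ in $L^{p/2}$, the variable $T^2$ equals
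$$
\Big(\sum_jg_j\Big)^2=\sum_jZ_j,\qquad Z_j=g_j\Big(g_j+2\sum_{k>j}g_k\Big).
$$
The variable $Z_j$ is $\cF_{c_j,\infty}$-measurable. Its first factor has $L^q$ norm at most $1$,
and by \eqref{sub} its second factor has $L^p$ norm at most $Cs$. So $\|Z_j\|_w\le Cs$ for
$1/w=1/p+1/q$, and \eqref{mix} with $u=p/2$ gives $[Z_j]\le Cs(j-a)^{-1-\kappa}$. Summing over
$j>a+m$ yields $[T^2]\le Csm^{-\kappa}$.
\end{proof}

\subsection{Quadratic variation, moments and smooth test functions}
Let $B_1,\dots,B_N$ be the blocks, from left to right, of a partition which attains the minimum in
$L_n$. Extend $B_1$ to $-\infty$ and $B_N$ to $+\infty$. This does not change the sums $S_{B_k}$.
An interval which is a union of blocks will be called \emph{admissible}. For such $I$ put
$$
s_k=1+\|S_{B_k}\|_p,\qquad\ell(I)=\sum_{B_k\subset I}s_k^3,\qquad
\ell_2(I)=\sum_{B_k\subset I}s_k^2 .
$$
Let $\ell=\ell(\bbZ)=L_n\sigma^3$. The variables $Y_k=M_{B_k}$ are martingale differences with sum
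$S$, and $\|Y_k\|_p\le Cs_k$. In particular $v(I)\le C\ell(I)$.

We use two inequalities from \cite[Theorems 3.2 and 21.1]{Bur} for martingale differences $d_k$ with
respect to a filtration $(\cG_k)$. The first is $\|\sum d_k\|_u\le C_u\|(\sum d_k^2)^{1/2}\|_u$ for
$1<u<\infty$. By Minkowski's inequality it implies
\begin{equation}\label{type}
\Big\|\sum d_k\Big\|_u\le C_u\Big(\sum\|d_k\|_u^w\Big)^{1/w},\qquad1\le w\le\min(2,u).
\end{equation}
The second holds for continuous non-decreasing $\Psi$ with $\Psi(0)=0$ and $\Psi(2z)\le D\Psi(z)$:
\begin{equation}\label{Bur}
\E\Psi\Big(\Big|\sum d_k\Big|\Big)\le
C_D\,\E\Psi\Big(\Big(\sum\E[d_k^2|\cG_{k-1}]\Big)^{1/2}\Big)+C_D\sum\E\Psi(|d_k|).
\end{equation}

\begin{proposition}\label{Smooth}
Let $I$ be admissible, let $\sigma_I=\|S_I\|_2$ and let $Z$ be standard normal.

(i) If $g:\bbR\to\mathbb C$ has three bounded continuous derivatives then
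$$|\E g(S_I)-\E g(\sigma_IZ)|\le C\|g'''\|_\infty\,\ell(I).$$

(ii) We have $\|S_I\|_p\le C(\sigma_I+\ell(I)^{1/3})$, and for $r\geq p$ and $y>0$,
$$
\bbP(|S_I|\geq y)\le C_r\big((\sigma_I/y)^r+\ell(I)^{p/3}y^{-p}\big).
$$
\end{proposition}
\begin{proof}
Replace $f_j$ by $0$ for $j\notin I$, and extend the first and last blocks of $I$ to infinity. This
preserves the assumptions, so we may take $I=\bbZ$.

Let $\cD_j$ be the partition obtained by grouping the blocks $2^j$ at a time, the last group being
possibly shorter. An element $H$ of $\cD_{j+1}$ either belongs to $\cD_j$, or is the union of two
consecutive elements $H^-,H^+$ of $\cD_j$. Let $\cD_{j+1}^*$ be the set of those of the second kind.
For $H\in\cD_{j+1}^*$ with left endpoint $a(H)$, orthogonality gives
\begin{equation}\label{split}
W_H=W_{H^-}+\E_{a(H)}W_{H^+}.
\end{equation}
By \eqref{type}, $1+\|M_{H^\pm}\|_p\le C\ell_2(H)^{1/2}$. Since $\ell_2(H)\geq2^j$, Lemma
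\ref{CondVar} gives
\begin{equation}\label{gain}
\|W_{H^+}\|_{p/2}\le C2^{-j\eta/2}\ell_2(H)^{1/2}.
\end{equation}
For large $j$ we have $\cD_j=\{\bbZ\}$, and $W_\bbZ=0$.

(i) Assume $\|g'''\|_\infty\le1$. Let $Z_k$ be centered normal variables with variances $v(B_k)$,
independent of each other and of the chain. Put $g_k(x)=\E g(x+Z_{k+1}+\dots+Z_N)$ and
$T_k=Y_1+\dots+Y_k$. If $B_k$ is the first block of $H$, let $\Gamma_H=g_k''(T_{k-1})$. Define
$\Sigma_j=\sum_{H\in\cD_j}\E[\Gamma_HW_H]$. Taylor's formula and the martingale property give
$$
\E g(S)-\E g(\sigma Z)=\sum_k\E[g_k(T_{k-1}+Y_k)-g_k(T_{k-1}+Z_k)]=\tfrac12\Sigma_0+O(\ell).
$$
Since $\Gamma_H=\Gamma_{H^-}=\E_{a(H)}\Gamma_H$, it follows from \eqref{split} that
$$
\Sigma_j-\Sigma_{j+1}=\sum_{H\in\cD_{j+1}^*}\E[(\Gamma_{H^+}-\Gamma_H)W_{H^+}].
$$
As $g''$ is $1$-Lipschitz, $|\Gamma_{H^+}-\Gamma_H|\le|M_{H^-}|+v(H)^{1/2}$, which has $L^3$ norm at
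most $C\ell_2(H)^{1/2}$. Since $p/2\geq3/2$, H\"older's inequality and \eqref{gain} give
$|\Sigma_j-\Sigma_{j+1}|\le C2^{-j\eta/2}\ell$. Summing over $j$ we get $|\Sigma_0|\le C\ell$.

(ii) Let $Q_j=\sum_{H\in\cD_j}W_H$. The predictable quadratic variation of $(Y_k)$ is $\sigma^2+Q_0$.
By \eqref{split},
$$
Q_j-Q_{j+1}=\sum_{H\in\cD_{j+1}^*}(W_{H^+}-\E_{a(H)}W_{H^+}),
$$
which is a sum of martingale differences. By \eqref{gain} and \eqref{type} with $u=p/2$ and $w=3/2$,
its $L^{p/2}$ norm is at most
$$
C2^{-j\eta/2}\Big(\sum_H\ell_2(H)^{3/4}\Big)^{2/3}\le C2^{-j\eta/2}\ell^{2/3}.
$$
Hence $\E|Q_0|^{p/2}\le C\ell^{p/3}$. Also $\sum_k\E|Y_k|^p\le C\sum_ks_k^p\le C\ell^{p/3}$. Now apply
\eqref{Bur} with $\Psi(z)=z^p$ and with $\Psi(z)=\min((z/y)^p,(z/y)^r)$, using
$\Psi((\sigma^2+Q_0)^{1/2})\le\Psi(2\sigma)+\Psi(2|Q_0|^{1/2})$.
\end{proof}

\section{Estimates of characteristic functions}\label{SecChar}

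\subsection{Decoupling adjacent intervals}
\begin{lemma}\label{Cut}
Suppose $\sigma\geq1$. Let $U=S_{(a,b]}$, $V=S_{(b,c]}$ and $t=\tau/\sigma$. Then
$$
|\E[UV]|\le C\sigma^{1-\eta},\qquad
|\Cov(e^{itU},e^{itV})|\le C(1+\tau^2)\sigma^{-1-\eta}.
$$
\end{lemma}
\begin{proof}
Let $m=\lceil\sigma^{2/5}\rceil$, and note that $\eta\le2\kappa/5\le1/5$. By \eqref{v},
$\|U\|_2+\|V\|_2\le C\sigma$. We have
$$
\E[UV]=\E[(U-\E_{b+m}U)V]+\E[(U-\E_{b-m}U)\,\E_{b+m}V]+\E[U\,\E_{b-m}V].
$$
By Lemma \ref{Basic} the outer terms are $O(\sigma m^{-\kappa})$ and the middle one is $O(m^2)$. This
proves the first estimate.

Let $U'$ and $V'$ be obtained from $U$ and $V$ by deleting the terms with indices in $(b-3m,b+3m]$.
Then
$$
|\Cov(e^{itU}-e^{itU'},e^{itV}-e^{itV'})|\le Ct^2m^2.
$$
It remains to bound the covariances corresponding to the pairs $(U',V)$, $(U,V')$ and $(U',V')$. In
each pair the two index intervals are at distance at least $3m$. Replace each sum by its conditional
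expectation given the coordinates within distance $m$ of its interval. By Lemma \ref{Basic}(i) and
\eqref{cov}, each of the three covariances is at most $C|t|m^{-\kappa}+16\alpha(m)$ in modulus. The
total is $O(t^2m^2+|t|m^{-\kappa}+m^{-3})$, which gives the second estimate.
\end{proof}

\subsection{Cancellation on a single interval}
\begin{lemma}\label{Local}
There is $c_0>0$ with the following property. Let $I=(a,b]$ be a finite admissible interval, and let
$t\in\bbR$ satisfy
$$
t^2v(I)\geq16,\qquad|t|\ell(I)\le c_0v(I).
$$
Let $G$ be $\cF_{-\infty,a}$-measurable and $G'$ be $\cF_{b,\infty}$-measurable, with $|G|,|G'|\le1$.
Then for every interval $I'\supset I$,
$$
|\E[Ge^{itS_{I'}}G']|\le\tfrac14 .
$$
\end{lemma}
\begin{proof}
Since $v(I)\le C\ell(I)$, we have $|t|\le Cc_0$. Group the blocks of $I$ from left to right, closing a
group $H$ as soon as $t^2v(H)\geq8$. The closed groups carry at least half of $v(I)$. So one of them,
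$H=(a',b']$, satisfies $|t|\ell(H)\le2c_0v(H)$. With $z=t^2v(H)$ this reads $|t|^3\ell(H)\le2c_0z$. The
last block of $H$ contributes at most $C\ell(H)^{2/3}$ to $v(H)$, and therefore
$$
8\le z\le8+C(2c_0z)^{2/3}.
$$
For small $c_0$ this forces $z\le16$, and so $|t|^3\ell(H)\le32c_0$. By \eqref{v} we also have
$|t|\,\|S_H\|_2\geq\sqrt8-Cc_0\geq2$. Proposition \ref{Smooth}(i) now gives
$|\E e^{itS_H}|\le e^{-2}+Cc_0$.

Fix $m$ with $32\alpha(m)\le1/20$. By Lemma \ref{Basic}(i), the parts of $S_{I'}$ to the left and to the
right of $H$ are within $C$ in $L^1$ of variables measurable with respect to $\cF_{-\infty,a'}$ and
$\cF_{b',\infty}$, respectively. Also $S_H$ is within $Cm$ of an $\cF_{a'+m,b'-m}$-measurable variable
(take $0$ if $|H|\le2m$). Making these replacements and using \eqref{cov} twice, we obtain
$$
|\E[Ge^{itS_{I'}}G']|\le|\E e^{itS_H}|+C|t|m+32\alpha(m)\le e^{-2}+\tfrac1{20}+Cc_0m.
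$$
This is at most $1/4$ if $c_0$ is small enough.
\end{proof}

\section{Optimal CLT rates: proofs}\label{SecProof}
Write $\ve=L_n=\ell/\sigma^3$. Since $\sigma^2\le C\ell$, we have
\begin{equation}\label{eps}
\sigma^{-1}\le C\ve.
\end{equation}
By Proposition \ref{Smooth}(ii), for $|x|\geq1$ and $r\geq p$,
\begin{equation}\label{tail}
|F_n(x)-\Phi(x)|\le C_r\big(|x|^{-r}+\ve^{p/3}|x|^{-p}\big).
\end{equation}
With $r=p$ this proves Theorem \ref{Main} when $\ve$ is bounded below. So from now on $\ve$ is smaller
than a suitable constant. Since $\beta>1+\frac1{2p}$, we can fix $\gamma>0$ such that
\begin{equation}\label{gamma}
4\gamma\le\min(\eta,1/p),\qquad(p\beta+1)\gamma\le2p(\beta-1)-1.
\end{equation}
If $(1+|x|)^p\geq\ve^{-\gamma}$, the theorem follows from \eqref{tail} with $r=p+p/\gamma$. It is
therefore enough to prove that for all $x$,
\begin{equation}\label{goal}
|F_n(x)-\Phi(x)|\le C\ve\,\omega(x),\qquad\omega(x)=(1+|x|)^{-p}+\ve^\gamma.
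\end{equation}

\subsection{Reduction to functions of finitely many long intervals}
Every block satisfies $v(B_k)\le C\ell^{2/3}=C\ve^{2/3}\sigma^2\le\ve^\gamma\sigma^2$. Group the blocks
from left to right, closing a group as soon as its $v$-value reaches $\ve^\gamma\sigma^2$, and attach the
remainder to the last group. This splits $\bbZ$ into admissible intervals $I_j=(b_{j-1},b_j]$,
$1\le j\le J$, with
$$
\ve^\gamma\sigma^2\le v(I_j)\le3\ve^\gamma\sigma^2,\qquad
\tfrac13\ve^{-\gamma}\le J\le\ve^{-\gamma}.
$$
Put $b_j=-\infty$ for $j\le0$ and $b_j=\infty$ for $j\geq J$. Let $m=\min_j|I_j|$. By \eqref{v} and
\eqref{eps}, $m\geq c\ve^{\gamma-2}$, and so $\alpha(m)\le C\ve^2$. Define
$$
U_j=\E[S_{I_j}|\cF_{b_{j-2},b_{j+1}}],\qquad\tilde S=\sum_{j=1}^JU_j.
$$
By Lemma \ref{Basic}(i) and \eqref{gamma},
\begin{equation}\label{R}
\|S-\tilde S\|_p\le\sum_j\|S_{I_j}-U_j\|_p\le CJm^{1-\beta}
\le C\ve^{2(\beta-1)-\beta\gamma}\le C\ve^{(1+\gamma)/p}.
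\end{equation}

Let $\ve_j=\ell(I_j)/\sigma^3$, so that $\sum_j\ve_j=\ve$. Call $j$ \emph{good} if $1<j<J$ and
$\ve_j\le10\ve/J$. At least $4J/5$ indices are good. Put
$$
\tau_0=4\ve^{-\gamma/2},\qquad\tau_1=c_0/(30\ve).
$$
If $j$ is good and $\tau_0\le|\tau|\le\tau_1$, then $I_j$ and $t=\tau/\sigma$ satisfy the hypotheses of
Lemma \ref{Local}. Indeed, $t^2v(I_j)\geq16$ and $|t|\ell(I_j)\le c_0\sigma^2/(3J)\le c_0v(I_j)$.

\subsection{Contraction at high frequencies}
We have to multiply the gains from the different good intervals. Conditioning on the chain at both ends of
each interval is not suitable for this, since our assumptions give no control of the resulting bridges.
Instead we condition on the past only, and use mixing to turn an $L^1$ bound back into an $L^\infty$ bound.

\begin{lemma}\label{High}
If $\tau_0\le|\tau|\le\tau_1$ then $|\E e^{i\tau\tilde S/\sigma}|\le C\ve^2$.
\end{lemma}
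\begin{proof}
Let $t=\tau/\sigma$. By \eqref{eps}, $|t|\le C$. For $0\le j\le J$ set
$$
\zeta_j=\E_{b_j}\Big[\exp\Big(it\sum_{l\geq j}U_l\Big)\Big],\qquad\mu_j=\E|\zeta_j|.
$$
For $l<j$ the variable $U_l$ is $\cF_{-\infty,b_j}$-measurable. Hence
$|\zeta_j|=|\E_{b_j}e^{it\tilde S}|$ is a submartingale, and
$$|\E e^{it\tilde S}|=\mu_0\le\mu_1\le\dots\le\mu_J=1.$$
The sum $\sum_{l\geq j}U_l$ is $\cF_{b_{j-2},\infty}$-measurable. So, by the Markov property, $\zeta_j$ is
$\cF_{b_{j-2},b_j}$-measurable.

Let $j\le J-6$ be good. The variable $|\zeta_{j+5}|$ is $\cF_{b_{j+3},\infty}$-measurable and
$|\zeta_{j+2}|\le\E_{b_{j+2}}|\zeta_{j+5}|$. By \eqref{cov},
$$
\E\big(|\zeta_{j+2}|-\mu_{j+5}\big)_+\le
\big\|\E_{b_{j+2}}|\zeta_{j+5}|-\mu_{j+5}\big\|_1\le16\alpha(m).
$$
Truncating the modulus of $\zeta_{j+2}$ at $\mu_{j+5}$, we obtain an $\cF_{b_j,\infty}$-measurable $G'$ with
$|G'|\le1$ and $\|\zeta_{j+2}-\mu_{j+5}G'\|_1\le16\alpha(m)$. On the other hand, there is an
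$\cF_{-\infty,b_{j-1}}$-measurable $G$ with $|G|\le1$ such that
$$
\mu_{j-1}=\E[Ge^{it\tilde S}]=\E\Big[G\exp\Big(it\sum_{l\le j+1}U_l\Big)\zeta_{j+2}\Big].
$$
Here we first replace $\zeta_{j+2}$ by $\mu_{j+5}G'$. Then we replace $\sum_{l\le j+1}U_l$ by
$S_{(-\infty,b_{j+1}]}$, using \eqref{R}. Lemma \ref{Local} with $I=I_j$ gives
$$
\mu_{j-1}\le\big(\tfrac14+C\ve^{1/p}\big)\mu_{j+5}+16\alpha(m)\le\tfrac12\mu_{j+5}+16\alpha(m).
$$
There are at least $cJ$ good indices $j\le J-6$ at mutual distances at least $6$. Iterating along them and
using the monotonicity of $\mu_j$, we get $\mu_0\le2^{-cJ}+32\alpha(m)\le C\ve^2$.
\end{proof}

\subsection{Comparison with independent summands}
Let $V_1,\dots,V_J$ be independent, with $V_j$ distributed as $S_{I_j}/\sigma$, and let $V=\sum_jV_j$. By
\eqref{v}, and by Lemma \ref{Cut} applied $J-1$ times,
\begin{equation}\label{varV}
c\ve^\gamma\le\Var(V_j)\le C\ve^\gamma,\qquad|\Var(V)-1|\le CJ\sigma^{-1-\eta}\le C\ve.
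\end{equation}
Fix a probability density in the Schwartz class whose characteristic function vanishes outside
$[-c_0/30,c_0/30]$. Let $\xi_1,\xi_2$ have this density and be independent of each other and of everything
else. Put $\xi=\xi_1+\xi_2$.

\begin{lemma}\label{Compare}
We have $\sup_x|\bbP(\tilde S/\sigma+\ve\xi\le x)-\bbP(V+\ve\xi\le x)|\le C\ve^{1+\gamma}$.
\end{lemma}
\begin{proof}
Let $D(\tau)=|\E e^{i\tau\tilde S/\sigma}-\E e^{i\tau V}|$. For $|\tau|\le\tau_0$, Lemma \ref{Cut} together
with \eqref{eps}, \eqref{gamma} and \eqref{R} gives
$$
D(\tau)\le\tau_0\sigma^{-1}\|S-\tilde S\|_1+CJ\tau_0^2\sigma^{-1-\eta}
\le C(\ve^{1+1/p-\gamma/2}+\ve^{1+\eta-2\gamma})\le C\ve^{1+2\gamma}.
$$
For $\tau_0\le|\tau|\le\tau_1$, Lemma \ref{Local} gives $|\E e^{i\tau V_j}|\le1/4$ for every good $j$. With
Lemma \ref{High} this shows that $D(\tau)\le C\ve^2$. For $|\tau|\le\ve^2$ we use instead
$D(\tau)\le C|\tau|$. The characteristic function of $\ve\xi$ vanishes outside $[-\tau_1,\tau_1]$. So by
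Fourier inversion the supremum in question is at most
$$
\int_{-\tau_1}^{\tau_1}\frac{D(\tau)}{|\tau|}\,d\tau
\le C\ve^2+C\ve^{1+2\gamma}\ln(1/\ve)\le C\ve^{1+\gamma}.
$$
\end{proof}

\begin{lemma}\label{Indep}
For all $x$ we have $|\bbP(V+\ve\xi\le x)-\Phi(x)|\le C\ve\,\omega(x)$.
\end{lemma}
\begin{proof}
Let $Z_j$ be centered normal variables with $\Var(Z_j)=\Var(V_j)$, independent of each other and of everything
else. For good $j$,
\begin{equation}\label{cf}
|\E e^{i\tau V_j}|\le\exp(-c\min(\tau^2\ve^\gamma,1)),\qquad|\tau|\le\tau_1.
\end{equation}
For $|\tau|\geq\tau_0$ this follows from Lemma \ref{Local}. For $|\tau|\le\tau_0$, Proposition \ref{Smooth}(i)
and \eqref{varV} bound the left side by $1-c\tau^2\ve^\gamma+C|\tau|^3\ve^{1+\gamma}$, which suffices because
$\tau_0\ve$ is small. Clearly \eqref{cf} holds also for $Z_j$.

Fix $j$ and let $T=\sum_{l<j}V_l+\sum_{l>j}Z_l+\ve\xi$. Split $T$ into two independent sums $T_1+T_2$, where
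$T_k$ contains $\ve\xi_k$ and at least $J/4$ terms with good indices. The characteristic function of $T_k$
vanishes outside $[-\tau_1,\tau_1]$ and is bounded by $\exp(-c\min(\tau^2,\ve^{-\gamma}))$. Hence $T_k$ has a
smooth density $\varrho_k$ with $\|\varrho_k\|_{C^2}\le C$. By Proposition \ref{Smooth}(ii),
$\sum_l\E|V_l|^p\le C\sum_l(\ve^{\gamma p/2}+\ve_l^{p/3})\le C$. So \eqref{Bur} with $\Psi(z)=z^p$ gives
$\E|T_k|^p\le C$.

Let $G(y)=\bbP(T>y)$. Then $\|G\|_{C^3}\le C$, and we claim that
\begin{equation}\label{G}
|G^{(d)}(y)|\le Cy^{-p},\qquad y\geq\tfrac12,\quad d=0,1,2,3.
\end{equation}
For $d=0$ this is Markov's inequality. Let $\chi:\bbR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and
to $0$ on $[\frac13,\infty)$, and let $\chi_y=\chi(\cdot/y)$. Then
$$
-G'=\varrho_1*\varrho_2=(\chi_y\varrho_1)*(\chi_y\varrho_2)
+((1-\chi_y)\varrho_1)*\varrho_2+(\chi_y\varrho_1)*((1-\chi_y)\varrho_2).
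$$
The first term vanishes near $y$. Each of the other two is the convolution of a function of $L^1$ norm
$O(y^{-p})$ with a function of bounded $C^2$ norm. This proves \eqref{G}.

Now put $g(z)=G(x-z)=\bbP(T+z>x)$. If $|x|\le1$, Proposition \ref{Smooth}(i) gives
$|\E g(V_j)-\E g(Z_j)|\le C\ve_j$. If $x\geq1$, then \eqref{G} shows that
$\|(\chi_xg)'''\|_\infty\le Cx^{-p}$, while $|g-\chi_xg|\le\bbI_{(x/4,\infty)}$. We apply Proposition
\ref{Smooth}(i) to $\chi_xg$, and Proposition \ref{Smooth}(ii) with $r=p+2/\gamma$, to get
$$
|\E g(V_j)-\E g(Z_j)|\le C\ve_jx^{-p}+\bbP(V_j>x/4)+\bbP(Z_j>x/4)
\le C(\ve_j+\ve^{1+\gamma})x^{-p}.
$$
The case $x\le-1$ follows by changing all signs. The differences $\E g(V_j)-\E g(Z_j)$, in which $g$ depends on
$j$, form a telescoping sum. Therefore
$$
\Big|\bbP(V+\ve\xi\le x)-\bbP\Big(\sum_jZ_j+\ve\xi\le x\Big)\Big|\le C\ve(1+|x|)^{-p}.
$$
The last probability equals $\E\Phi((x-\ve\xi)/\|V\|_2)$. By \eqref{varV} and the mean value theorem, it differs
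from $\Phi(x)$ by at most $C\ve(1+|x|)^{-p}+\bbP(\ve|\xi|>1)\le C\ve\,\omega(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Let $W=\tilde S/\sigma$. By Lemmas \ref{Compare} and \ref{Indep},
\begin{equation}\label{smoothed}
|\bbP(W+\ve\xi\le x)-\Phi(x)|\le C\ve\,\omega(x).
\end{equation}
Choose a constant $D$ with $\bbP(|\xi|\le D)\geq\frac12$. Since $\omega(y)\le C\omega(x)$ when $|x-y|\le2$, we
deduce from \eqref{smoothed} that for $0\le h\le1$,
$$
\bbP(|W-x|\le h)\le2\bbP(|W+\ve\xi-x|\le h+D\ve)\le C(h+\ve)\omega(x).
$$
Using this conditionally on $\xi$, we get
$$
|\bbP(W+\ve\xi\le x)-\bbP(W\le x)|\le\bbP(|W-x|\le\ve|\xi|)
\le C\ve\,\omega(x)+\bbP(\ve|\xi|>1)\le C\ve\,\omega(x).
$$
Using it with $h=\sigma^{-1}$, together with \eqref{eps} and \eqref{R}, we get
$$
|\bbP(W\le x)-F_n(x)|\le\bbP(|W-x|\le\sigma^{-1})+\bbP(|S-\tilde S|>1)
\le C\ve\,\omega(x)+C\ve^{1+\gamma}.
$$
These two estimates and \eqref{smoothed} give \eqref{goal}. \qed

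\subsection{Proof of Corollary \ref{NoBlock}}
Let $K=1$ and choose $u\in(p,q)$ with $1/u<\theta$. By H\"older's inequality the approximation errors in
\eqref{approx} decay exponentially in $L^u$ as well. So Assumptions \ref{AssMix} and \ref{AssApp} hold for both
$p$ and $u$, with $\beta=2$ and a constant in place of $K$. The proof of Lemma \ref{Basic} now gives
exponentially small bounds in $L^u$.

Let $m=\lceil n^{\theta-1/u}\rceil$ and $r=\lfloor m/4\rfloor$. Let $H=(a,b]$ have length at most $m$, so that
$\|M_H\|_u\le Cm$. Put
$$
M'=(\E_b-\E_a)\sum_{a-r<j\le b+r}\E[f_j|\cF_{j-r,j+r}].
$$
By the exponential version of Lemma \ref{Basic}, the terms $f_j$ with $j\le a-r$ or $j>b+r$ contribute
$O(e^{-cm})$ to $M_H$ in $L^u$. Hence $\|M_H-M'\|_u\le Cme^{-cm}$. Also $\|M'\|_q\le Cm$, and by the Markov
property $M'$ is $\cF_{a-2r,\infty}$-measurable. Applying \eqref{McL} to $(M')^2$ we obtain
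$$
\|\E_{a-m}[M_H^2]-v(H)\|_{u/2}\le Cm^2e^{-cm}\le C/n.
$$
Given an interval $B\subset[1,n]$, cut it into consecutive intervals $H$ of length $m$, the last one being possibly
shorter. Apply \eqref{Bur} with $\Psi(z)=z^u$ separately to the even and to the odd numbered increments $M_H$. The
conditional variances which appear are the variables $\E_{a-m}[M_H^2]$, and so
$$
\|S_B\|_p\le C+\|M_B\|_u\le C(v(B)^{1/2}+n^{1/u}m)\le C(v(B)^{1/2}+n^\theta).
$$
Now partition $\{1,\dots,n\}$ from left to right, closing a block $B$ as soon as $v(B)\geq n^{2\theta}$. There are
at most $2\sigma^2n^{-2\theta}$ blocks, and each has $v(B)\le n^{2\theta}+C$. Thus $L_n\le Cn^\theta/\sigma\le C$,
and the corollary follows from Theorem \ref{Main}. \qed

\section{Sharpness of the assumptions: proofs}

\subsection{Proof of Theorem \ref{Sharp1}}
We use a device familiar from nonlinear statistics, namely a small correction which collapses a short interval to a
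point. Define $\lambda\in(0,\frac12)$ by $\lambda(1+\frac1p)=1+\frac1{2p}-\beta$. Choose even integers $n_k$ with
$n_{k+1}\geq2n_k$, growing so fast that $h_k=n_k^\lambda$ satisfies $h_1\geq2$ and $\sum_{l<k}h_l\le h_k/2$. Let
$T_n=X_1+\dots+X_n$ and define recursively
$$
W_k=T_{n_k}+\sum_{l<k}R_l,\qquad R_k=-W_k\,\bbI(|W_k|\le h_k).
$$
Put $f_j=X_j+2R_k/n_k$ if $n_k/2<j\le n_k$, and $f_j=X_j$ for all other $j$. These functions are bounded by $3$. They
are odd functions of the path, and hence centered.

Since $|W_k-T_{n_k}|\le h_k/2$, the de Moivre--Laplace local limit theorem shows that $\bbP(|W_k|\le h_k)$ is of
exact order $n_k^{\lambda-1/2}$. Therefore
$$
\|R_k\|_p/n_k\le Cn_k^{\lambda-1+(\lambda-1/2)/p}=Cn_k^{-\beta}.
$$
For $n_k/2<j\le n_k$ this gives \eqref{approx} when $r\le n_k$. When $r>n_k$ the function $f_j$ is
$\cF_{j-r,j+r}$-measurable. Next, $|S_n-T_n|\le Cn^\lambda$, so $\sigma_n^2/n\to1$. Finally, $S_{n_k}=W_k+R_k$ has
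an atom of mass at least $cn_k^{\lambda-1/2}$ at $0$, and $\Delta_{n_k}$ is at least half of this mass. \qed

\subsection{Proof of Theorem \ref{Sharp2}}
Counterexamples with arbitrarily fast mixing are known for the CLT itself when the summands are unbounded
\cite{Her}. Here the summands are bounded, and we construct them by two successive changes of measure. All constants
in this subsection are absolute.

For a law $P$ on $\{\pm1\}^N$ let $\alpha_P$ be the mixing coefficients of the coordinates. If independent strings
are concatenated, then at most one of them meets both a given past and a given future. So the coefficients of the
concatenation are bounded by the supremum of those of the strings.

\begin{lemma}\label{Tilt}
Let $\{1,\dots,N\}$ be divided into at least three consecutive cells of length $d$, which are independent under $P$.
Let $\Psi$ be a real function with $|\Psi|\le1$, whose integral over the coordinates of any one cell is zero. Then
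$P'=(1+\Psi)P$ is a probability law with the same two dimensional marginals as $P$, and
$$
\alpha_{P'}(r)\le\alpha_P(r)+3\,\E_P|\Psi|\cdot\bbI(r<2d).
$$
\end{lemma}
\begin{proof}
The coordinates outside any one cell have the same law under $P$ and $P'$. Any two coordinates lie outside some cell,
and so do a past and a future at distance $r\geq2d$. For $r<2d$ use $|P'(A)-P(A)|\le\E_P|\Psi|$.
\end{proof}

\emph{Step 1: a characteristic function with a zero close to the origin.}
Let $d$ be a large integer and define $t\in(0,\pi/2)$ by $\cos^dt=1/10$. Then $t$ is of exact order $d^{-1/2}$. Choose
an even $k\geq4$ with $12\cdot9^{-k}\le a(2d)$, and let $m=kd$. Take $m$ iid symmetric signs, divided into $k$ cells of
length $d$, with cell sums $T_1,\dots,T_k$ and total sum $T$. The function
$\Psi_0=\operatorname{Re}\prod_l(e^{itT_l}-\frac1{10})$ has zero integral over each cell, and
$$
D:=\E[\Psi_0e^{itT}]=\tfrac12\Big(\big(\tfrac{99}{100}\big)^k+
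\big(\cos^d(2t)-\tfrac1{100}\big)^k\Big)\geq\tfrac12\big(\tfrac{99}{100}\big)^k.
$$
Since $|\Psi_0|\le(11/10)^k$, the function $\Psi=-10^{-k}\Psi_0/D$ satisfies $|\Psi|\le2\cdot9^{-k}$. Lemma \ref{Tilt}
gives a law $P_1$ of $m$ pairwise independent symmetric signs with $\alpha_{P_1}(r)\le a(r)/2$ for all $r$. The
characteristic function $\varphi$ of their sum satisfies $\varphi(\pm t)=10^{-k}-10^{-k}=0$ and $|\varphi'|\le m$.

\emph{Step 2: a perturbation at that frequency.}
Let $N\geq(2m)^8$ be a multiple of $16m$, and let $P_2$ be the product of $N/m$ copies of $P_1$. From now on $T$ is the
sum of all $N$ signs, and $\Delta(P)$ is the Kolmogorov distance between $\Phi$ and the law of $T/\sqrt N$ under $P$. Put
$b=(t\sqrt N)^{-1}$, and note that $b\le N^{-1/8}$. We claim that for large $N$ there is a law $P$ of $N$ pairwise
independent symmetric signs with
\begin{equation}\label{claim}
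\alpha_P(r)\le a(r)\text{ for all }r,\qquad\Delta(P)\geq b/100.
\end{equation}
If $\Delta(P_2)\geq b/100$ we take $P=P_2$. So assume that $\Delta(P_2)<b/100$. Let $w=N^{1/4}$ and
$$
\psi(x)=\tfrac12\sin(tx)\Big(\frac{\sin(x/w)}{x/w}\Big)^2=\int e^{isx}\mu(ds).
$$
Here $\mu$ is a complex measure of total variation at most $1/2$, supported within distance $2/w$ of $\{-t,t\}$. On its
support $|\varphi|\le2m/w\le N^{-1/8}$. Divide the coordinates into cells of length $16m$, with cell sums $T_l$, and put
$$
\Psi=\operatorname{Re}\int\prod_l\big(e^{isT_l}-\varphi(s)^{16}\big)\mu(ds).
$$
Under $P_2$ this function has zero integral over each cell. Moreover
$$|\Psi-\psi(T)|\le\tfrac12\big((1+N^{-2})^N-1\big)\le N^{-1}.$$
Hence $|\Psi|\le1$ and, for an absolute constant $C_0$,
$$
\E_{P_2}|\Psi|\le P_2(|T|\le N^{3/8})+N^{-1/4}+N^{-1}\le C_0N^{-1/8}.
$$
We take $N$ so large that $6C_0N^{-1/8}\le a(32m)$. By Lemma \ref{Tilt}, $P=(1+\Psi)P_2$ satisfies the first part of
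\eqref{claim}.

Since $d$ is large, $b$ is small and $tw$ is large. The normal probability of $(\pi b/4,3\pi b/4]$ is then at least $b/2$,
so $P_2(\pi/4<tT\le3\pi/4)\geq b/3$. The function $\psi$ is nonnegative on $[0,\pi/t]$, and it is at least $1/4$ on the
middle half of this interval. Therefore
$$
2\Delta(P)+2\Delta(P_2)\geq P(0<tT\le\pi)-P_2(0<tT\le\pi)\geq\frac b{12}-\frac1N\geq\frac b{20}.
$$
This gives the second part of \eqref{claim}.

\emph{Step 3: concatenation.}
We concatenate independent strings satisfying \eqref{claim}, with $d\to\infty$. Suppose that the strings chosen so far
have total length $n_0$, and let $n=n_0+N$. Since $|S_n-T|\le n_0$,
$$
\Delta_n\geq\Delta(P)-Cn_0N^{-1/2}\geq c\sqrt{d/n},
$$
provided that $d$ is large enough compared with $n_0^2$. Thus $\limsup\sqrt n\,\Delta_n=\infty$. When $a(r)=e^{-r}$ we
can take $k=2d$, so that $m=2d^2$, and then choose $N$ with $\ln N\le Cd^2$. In that case
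$\sqrt d\geq c(\ln n)^{1/4}$. \qed

\begin{thebibliography}{99}
\bibitem{Berry} A. C. Berry, \emph{The accuracy of the Gaussian approximation to the sum of independent
variates}, Trans. Amer. Math. Soc. 49 (1941), 122--136.
\bibitem{Bik} A. Bikelis, \emph{Estimates of the remainder term in the central limit theorem}, Litovsk.
Mat. Sb. 6 (1966), 323--346.
\bibitem{Bolt} E. Bolthausen, \emph{The Berry--Esseen theorem for strongly mixing Harris recurrent Markov
chains}, Z. Wahrsch. Verw. Gebiete 60 (1982), 283--289.
\bibitem{Brad} R. C. Bradley, \emph{Basic properties of strong mixing conditions. A survey and some open
questions}, Probab. Surv. 2 (2005), 107--144.
\bibitem{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1
(1973), 19--42.
\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Rates of convergence for minimal distances in
the central limit theorem under projective criteria}, Electron. J. Probab. 14 (2009), 978--1011.
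\bibitem{DMR2} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Rates of convergence in the central limit
theorem for martingales in the non stationary setting}, arXiv:2101.06956.
\bibitem{DH1} D. Dolgopyat and Y. Hafouta, \emph{A Berry--Esseen theorem and Edgeworth expansions for
uniformly elliptic inhomogeneous Markov chains}, Probab. Theory Related Fields 186 (2023), 439--476.
\bibitem{DH2} D. Dolgopyat and Y. Hafouta, \emph{Berry--Esseen theorems for sequences of expanding maps},
Probab. Theory Related Fields (2025).
\bibitem{Esseen} C.-G. Esseen, \emph{On the Liapounoff limit of error in the theory of probability}, Ark.
Mat. Astr. Fys. 28A (1942), no. 9.
\bibitem{FHL} D. Ferr\'e, L. Herv\'e and J. Ledoux, \emph{Limit theorems for stationary Markov processes
with $L^2$-spectral gap}, arXiv:1201.4579.
\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk
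SSSR 188 (1969), 739--741.
\bibitem{Haf} Y. Hafouta, \emph{Statistical properties of Markov shifts (part I)}, arXiv:2510.07757.
\bibitem{HL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein
metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.
\bibitem{HW} Y. Hafouta and B. Williams, \emph{Limit theorems for inhomogeneous $\phi$-mixing Markov
chains}, arXiv:2510.15323.
\bibitem{Her} N. Herrndorf, \emph{Stationary strongly mixing sequences not satisfying the central limit
theorem}, Ann. Probab. 11 (1983), 809--813.
\bibitem{HP} L. Herv\'e and F. P\`ene, \emph{The Nagaev--Guivarc'h method via the Keller--Liverani
theorem}, Bull. Soc. Math. France 138 (2010), 415--489.
\bibitem{J16} M. Jirak, \emph{Berry--Esseen theorems under weak dependence}, Ann. Probab. 44 (2016),
2024--2063.
\bibitem{J26} M. Jirak, \emph{Optimal nonuniform Berry--Esseen bound with sharp weak dependence},
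arXiv:2612.00524.
\bibitem{McL} D. L. McLeish, \emph{A maximal inequality and dependent strong laws}, Ann. Probab. 3 (1975),
829--839.
\bibitem{Nag61} S. V. Nagaev, \emph{More exact statements of limit theorems for homogeneous Markov
chains}, Theory Probab. Appl. 6 (1961), 62--81.
\bibitem{Nag65} S. V. Nagaev, \emph{Some limit theorems for large deviations}, Theory Probab. Appl. 10
(1965), 214--235.
\bibitem{PU} M. Peligrad and S. Utev, \emph{A new maximal inequality and invariance principle for
stationary sequences}, Ann. Probab. 33 (2005), 798--815.
\bibitem{Rio} E. Rio, \emph{Sur le th\'eor\`eme de Berry--Esseen pour les suites faiblement
d\'ependantes}, Probab. Theory Related Fields 104 (1996), 255--282.
\bibitem{Sen} V. V. Senatov, \emph{Normal Approximation: New Results, Methods and Problems}, VSP, Utrecht,
1998.
\bibitem{Tik} A. N. Tikhomirov, \emph{On the rate of convergence in the central limit theorem for weakly
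dependent random variables}, Theory Probab. Appl. 25 (1981), 790--809.
\bibitem{WH} B. Williams and Y. Hafouta, \emph{Berry--Esseen bounds for statistics of non-stationary,
$\phi$-mixing random variables}, arXiv:2604.03712.
\end{thebibliography}
\end{document}
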